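\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cD}{{\cal D}}
\newcommand{\result}[2]{\begin{quote}{\bf (#1)} {\itshape #2}\end{quote}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 1.35cm
\begin{center}
{\large\bf Induced Gauge Dynamics and an Undoubled Dirac Fermion\\
in Tubular Field Theory}
\end{center}
\vskip 1.5cm
\begin{abstract}
We derive three-dimensional scalar, gauge, and fermion fields from
two-dimensional tubular spacetime without discarding any Kaluza-Klein
modes. The scalar kinetic term is obtained in closed form. The gauge
action induced by a charged scalar of any positive mass is bounded above
and below by positive multiples of the Wilson action, for arbitrary
nonabelian fields. A single two-dimensional Weyl fermion yields exactly one
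massless three-dimensional Dirac fermion, with no doublers and with ordinary
parity as an exact symmetry of the action. Doublers are absent on
every connected embedded triply periodic minimal surface, and the average mean
curvature of a nearby surface is the Dirac mass. In four dimensions, on the other hand,
free fermions on a periodic tubular spacetime have no net chirality.
\end{abstract}
\end{titlepage}

\setcounter{page}{2}

The dimension of spacetime seen at long distances need not be the
microscopic one. Izawa \cite{Iza} proposed a model of this possibility, in
which the links of a cubic lattice are thickened into tubes and the fields
live on the resulting surface. By dropping the Kaluza-Klein modes around
the tubes, he argued that three-dimensional scalar and gauge theories appear
at large scales. That truncation has no small parameter, since the tubes are
as wide as they are long. The gauge kinetic term was conjectured rather
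than derived, and (chiral) fermions were left open.

In this paper, we keep all the modes and prove five statements:
(I) the exact scalar action, which corrects the normalization in
Ref.~\cite{Iza}; (II) the generation of the gauge kinetic term;
(III) the absence of fermion doublers; (IV) the convergence of the
two-dimensional Weyl propagator to the three-dimensional Dirac propagator;
and (V) an obstruction to net chirality in four dimensions.
Our main results are (II)--(IV).

Let us place them among earlier results. The method for (I) is standard:
harmonic coordinates govern the long-distance behavior of periodic Laplacians
\cite{KS}. The idea of extracting operator-norm estimates from the lowest
Bloch modes, used in (IV), is that of Ref.~\cite{BS}. Heavy lattice matter
induces the Wilson action in the hopping expansion \cite{Ind}, and the action
induced by scalars is nonnegative \cite{Dia}. Statement (II) is a two-sided
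bound in the continuum that involves no expansion. Electron bands on periodic
minimal surfaces were computed in Ref.~\cite{AK}, where graphene on such
surfaces was found to develop a gap. The spinor representation of a minimal
surface provides at least two fermion zero modes \cite{Spin}. Statement (III)
shows that there are no others anywhere in the Brillouin zone. A physical
precedent is the Dirac cone in a planar network of chiral channels \cite{HC}.

\bigskip

To fix the setup, place cubes of side $l$ at the points of $a{\bf Z}^3$,
where $a=2l$, and join neighboring cubes by further cubes. The boundary
$\Sigma$ of this solid is the tubular spacetime of Ref.~\cite{Iza}. It has
three tubes, area $12l^2$, and Euler number $-4$ per cell.

This surface is the Coxeter-Petrie polyhedron $\{4,6|4\}$, which is known to be
conformally equivalent to the Schwarz P minimal surface \cite{Geo}. Indeed,
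each of the two surfaces is generated from one triangle by the same three
involutions, which fix its sides: the reflections in $x=a/2$ and $y=z$, and the
half-turn about the line $z=a/4$, $x+y=a/2$. The Riemann map between the
triangles extends by reflection to a conformal map $X$ from $\Sigma$ onto the
P surface, commuting with translations. We identify the two surfaces by $X$ and
write $d^2\xi$ for the area element of the P surface. The polyhedral area
element is $w\,d^2\xi$, where $w$ is periodic, bounded, and positive except at
the vertices.

The following notation applies to any smooth connected properly embedded
surface in ${\bf R}^3$ with a rank-three lattice of translations preserving its
two sides. Let $n$ be the unit normal pointing out of one side $\Omega$, and put
\begin{equation}
 \Pi_{\mu\nu}=\delta_{\mu\nu}-n_\mu n_\nu,\qquad
 \nabla_\mu=\Pi_{\mu\nu}\partial_\nu,\qquad 2H=\nabla\cdot n .
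\end{equation}
Let $\rho$ be the area per unit volume and $\av{\cdots}$ the area average over
a cell. The divergence theorem and $\Delta X=-2Hn$ give
\begin{equation}
 \av{n}=0,\qquad \av{Hn}=0 . \label{avn}
\end{equation}
The matrix $G=\av{\Pi}$ has trace two and is positive definite, since the
surface is not a plane. Cubic symmetry implies
$G_{\mu\nu}=\frac23\delta_{\mu\nu}$.

For the P surface, the piece in the cube $[0,a/2]^3$ is a conformally regular
hexagon. The harmonic function $X^1$ equals $0$ and $a/2$ on two opposite sides
and obeys the Neumann condition on the rest. The Schwarz-Christoffel map to a
rectangle gives its Dirichlet integral as $\kappa(a/2)^2$, with
\begin{equation}
 \kappa=\frac{K(1/2)}{K(\sqrt3/2)}=0.7817\ldots,
\end{equation}
where $K$ is the complete elliptic integral as a function of the modulus.
A cell has eight hexagons and $\av{|\nabla X^1|^2}=2/3$. We recover the
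classical value $\rho=3\kappa/a$, so that $\av{w}=1/\kappa$.

\bigskip

Our first example is an $N$-component scalar in a background gauge field:
\begin{equation}
 S=\int_\Sigma d^2\xi\,\left(|D\phi|^2+m^2w|\phi|^2\right)
  =\int_\Sigma d^2\xi\,\phi^\dagger L\phi,\qquad m>0 .
\end{equation}
Here $D$ is the pull-back of $D_\mu=\partial_\mu+iA_\mu(x)$. The smooth
hermitian field $A_\mu$ and the mass $m$ are held fixed as $a\to0$, and $C$
denotes constants independent of $a$.

Let $f$ be smooth with compact support in ${\bf R}^3$. Since $\Delta X=0$, its
restriction to $\Sigma$ satisfies
\begin{equation}
 Lf=-\Pi_{\mu\nu}D_\mu D_\nu f+m^2wf .
\end{equation}
Averaging the coefficients defines $\tilde L=-\frac23D_\mu D_\mu+m^2/\kappa$.
Let $\phi$ solve the microscopic equation $L\phi=\tilde Lf$ on $\Sigma$, and put
$u=\phi-f$. Then $Lu$ is a finite sum of terms $\eta f'$, where $f'$ is a fixed
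smooth function of compact support and $\eta$ is bounded and periodic with
$\av{\eta}=0$. Solving the Poisson equation on a cell, we write
$\eta=\nabla\cdot\zeta$ with a periodic tangent field $|\zeta|\le Ca$.
Partial integration yields
\begin{equation}
 \|Du\|^2+m^2\|\sqrt w\,u\|^2\le Ca\,(\|u\|+\|Du\|),
\end{equation}
where $\|u\|^2=\rho^{-1}\int d^2\xi\,|u|^2$. The Poincar\'e inequality for
$|u|$ on each cell, together with $|\nabla|u||\le|Du|$, gives
$\|u\|^2\le C(a^2\|Du\|^2+\|\sqrt w\,u\|^2)$. Combining the two, we obtain

\result{I}{The microscopic solution obeys $\|\phi-f\|\le Ca$. In this sense the
large-scale action is $\rho\int d^3x\,f^\dagger\tilde Lf$, namely
\begin{equation}
 \int d^3x\left(\frac{\kappa}{l}\,|D_\mu f|^2+\frac{3}{2l}\,m^2|f|^2\right).
\end{equation}}

The potential term agrees with Ref.~\cite{Iza}. The kinetic coefficient found
there, $1/2l$, is too small by the factor $2\kappa=1.563\ldots$.

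\bigskip

Our second example is the gauge field itself, with a compact connected gauge
group in $U(N)$. Now $A$ is an arbitrary smooth gauge field on $\Sigma$.
In this example we use the polyhedral metric with $l=1$. The norm $|\cdot|$ of a
matrix is the Hilbert-Schmidt norm, and the constants $C$ are independent
of $A$.

Let $h_t^A$ and $h_t$ be the kernels of $e^{tD^2}$ and $e^{t\Delta}$.
Integrating out the scalar, with its determinant normalized at $A=0$, gives
\begin{gather}
 S[A]=\frac1{2e^2}\int_\Sigma|F|^2+\Gamma[A],\qquad
 \Gamma[A]=\int_0^\infty\frac{dt}{t}\,e^{-m^2t}\int_\Sigma dy\,\epsilon_t(y),\\
 \epsilon_t(y)=Nh_t(y,y)-\tr h^A_t(y,y).
\end{gather}
We need two known facts. First, the operator norm of $h_t^A(x,y)$ is at most
$h_t(x,y)$ \cite{Dia}. Hence $\epsilon_t\ge0$, and $S[A]$ is well defined in
$[0,\infty]$. Second, on a surface bi-Lipschitz to one of bounded geometry, the
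heat kernel is continuous and strictly positive, and at distance $d$ it is at most
\begin{equation}
 C(1+t^{-1})\,e^{-d^2/Ct} \label{gauss}
\end{equation}
\cite{SC}. This applies to $\Sigma$ and to its universal cover.

The lines parallel to the axes through the points
$\frac a4(1,1,1)+a{\bf Z}^3$ lie in $\Sigma$ and form a cubic lattice, each link
of which traverses one tube. The holonomies $U$ along these links are our
coarse-grained variables. We compare
\begin{equation}
 S_{\rm eff}[U]=\inf\{S[A]:\ A\ \mbox{has link holonomies}\ U\}
\end{equation}
with the Wilson action
\begin{equation}
 S_W[U]=\sum_p(N-{\rm Re}\,\tr U_p)=\frac12\sum_p|U_p-1|^2,
\end{equation}
where $p$ runs over the plaquettes.

We begin with a lower bound. Fix $y$, write $h_s=h_s(\cdot,y)$, and define
\begin{equation}
 g_s=h^A_s(\cdot,y)/h_s,\qquad q_s=N-|g_s|^2 .
\end{equation}
Then $g_sg_s^\dagger\le1$ and $q_s\ge0$. The semigroup law gives
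$\epsilon_{2t}(y)=\int h_t^2q_t$. The two heat equations give
$h\,\partial_sg=hD^2g+2\nabla h\cdot Dg$, and therefore
\begin{equation}
 (\partial_s-\Delta)(h_sq_s)=2h_s|Dg_s|^2,
\end{equation}
understood weakly at the vertices. A nonnegative solution of a heat equation
with a nonnegative source dominates the Duhamel expression:
\begin{equation}
 h_tq_t\ge e^{(t-s)\Delta}(h_sq_s)
   +2\int_s^tdr\,e^{(t-r)\Delta}(h_r|Dg_r|^2).
\end{equation}
Integration against $h_t$ yields, for $0<s\le t$,
\begin{equation}
 \epsilon_{2t}(y)\ge\int_\Sigma h_{2t-s}h_sq_s
  +2\int_s^tdr\int_\Sigma h_{2t-r}h_r|Dg_r|^2 . \label{duh}
\end{equation}

The boundary of a plaquette $p$ is a simple closed polygon in $\Sigma$. Choose a
collar $R_p\simeq S^1\times[0,1]$ on one side of it, in a translation-invariant
way. Take $y\in R_p$ and $2\le t\le3$. We use the first term of (\ref{duh}) for
each $s\in[1,2]$, and the second for $s=1$. The heat kernels involved are
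bounded below on $R_p$, so that
\begin{equation}
 \int_1^2ds\int_{R_p}\left(q_s+|Dg_s|^2\right)\le C\epsilon_{2t}(y).
 \label{loc}
\end{equation}
Let $\gamma$ be one of the circles of the collar and $U_\gamma$ its holonomy,
based at any of its points. Inserting $1=gg^\dagger+(1-gg^\dagger)$ at that
point, we find
\begin{equation}
 |U_\gamma-1|^2\le|(U_\gamma-1)g|^2+4q
 \le\Big(\oint_\gamma|Dg|\Big)^2+4q .
\end{equation}
The nonabelian Stokes formula gives $|U_p-1|\le|U_\gamma-1|+\int_{R_p}|F|$.
We average over the base point, $\gamma$, and $s$, and use the Schwarz
inequality and (\ref{loc}):
\begin{equation}
 |U_p-1|^2\le C\Big(\epsilon_{2t}(y)+\int_{R_p}|F|^2\Big).
\end{equation}
Finally we average over $y\in R_p$ and $t\in[2,3]$, and sum over $p$. Each point
lies in a bounded number of collars, so $S_W[U]\le CS[A]$.

For an upper bound, let $U$ be given. In each tube take $A$ along the axis,
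depending only on the axial coordinate, vanishing near the ends, and having the
prescribed holonomy. This field has $F=0$. The method of images then gives
\begin{equation}
 \epsilon_t(y)=\frac12\sum_{c\ne1}\tilde h_t(y,cy)\,|U_c-1|^2,
\end{equation}
where $c$ runs over $\pi_1(\Sigma,y)$ and $\tilde h$ is the heat kernel of the
universal cover.

Let $d_c$ be the length of the shortest loop in the class $c$. It is bounded
below by some $d_0>0$. Collapsing the tubes to their axes shows that $U_c$ is
conjugate to the holonomy of a closed lattice path of $j\le Cd_c$ links.
Such a path is contracted by at most $j^2$ exchanges of consecutive steps, each
crossing one plaquette $p_i$. Hence $|U_c-1|^2\le j^2\sum_i|U_{p_i}-1|^2$.
Summing over the lattice translates of $(y,c)$, we get
\begin{equation}
 \Gamma[A]\le CS_W[U]\int_{\rm cell}dy\int_0^\infty\frac{dt}{t}\,e^{-m^2t}
 \sum_{c\ne1}d_c^4\,\tilde h_t(y,cy). \label{up}
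\end{equation}
By volume comparison, at most $Ce^{Cr}$ classes have $d_c\le r$. For a large
constant $b$, (\ref{gauss}) thus bounds the terms with $d_c>bt$ in total by
$C(1+t^{-1})e^{-d_0^2/Ct}$. The remaining terms occur only for $t\ge d_0/b$, and
their sum is at most $(bt)^4h_t(y,y)$. The integral in (\ref{up}) is therefore
finite, and we have shown

\result{II}{For every $e>0$ and $m>0$ there are constants
$0<\beta_1\le\beta_2<\infty$ such that, for all link configurations,
\begin{equation}
 \beta_1S_W[U]\le S_{\rm eff}[U]\le\beta_2S_W[U].
\end{equation}
Without the charged scalar, $S_{\rm eff}$ vanishes identically.}

The last assertion follows from the flat field just constructed. For slowly
varying links, $S_W\simeq\frac a4\int d^3x\,\tr F_{\mu\nu}F_{\mu\nu}$. The kinetic
term anticipated in Ref.~\cite{Iza} is thus generated by the matter field, and no
adjustment of the microscopic gauge modes can remove it.

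\bigskip

Our third example is a chiral fermion. We allow any periodic surface of the
kind described above (\ref{avn}). With the Pauli matrices $\sigma_\mu$, define
\begin{equation}
 P_\pm=\tfrac12(1\pm\sigma\cdot n),\qquad
 \cD=H-(\sigma\cdot n)(\sigma\cdot\nabla)=H-i\sigma\cdot(n\times\nabla).
\end{equation}
The ranges of $P_\pm$ are the two chiral spinor bundles of the induced spin
structure, and $\cD$ is the intrinsic self-adjoint Dirac operator of the surface
\cite{HMZ}. It anticommutes with $\sigma\cdot n$, because $\nabla_\mu n_\nu$ is
symmetric with trace $2H$. One Weyl fermion has the action
\begin{equation}
 S=\int_\Sigma d^2\xi\,\bar\psi W\psi,\qquad
 W=P_-\cD P_+=P_-(\sigma\cdot\nabla)P_+, \label{weyl}
\end{equation}
where $\psi=P_+\psi$ and $\bar\psi=\bar\psi P_-$ have one component each.
This action is conformally invariant. On the P surface it is therefore the Weyl
action on the tubular spacetime, with fields regular in the conformal
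coordinate at the vertices.

For a ${\bf C}^2$-valued function $f$, the anticommutation gives
\begin{equation}
 WP_+f=P_-(H+\sigma\cdot\nabla)f,\qquad
 W^\dagger P_-f=P_+(H-\sigma\cdot\nabla)f, \label{act}
\end{equation}
and (\ref{avn}) gives
\begin{equation}
 \av{P_\pm}=\tfrac12,\qquad \av{P_\pm H}=\tfrac12\av{H},\qquad
 \av{P_\pm\sigma_\mu\Pi_{\mu\nu}}=\tfrac12\sigma_\mu G_{\mu\nu}. \label{avP}
\end{equation}

Suppose first that $H=0$. By (\ref{act}), $P_\pm\chi$ is a zero mode for each
constant spinor $\chi$. A doubler would be a further solution of $\cD\varphi=0$
with some real Bloch momentum $k$, that is,
$\varphi(X+\lambda)=e^{ik\cdot\lambda}\varphi(X)$ for all periods $\lambda$.
To exclude it, consider the hermitian form
\begin{equation}
 B(u,v)=(\sigma\cdot\partial u)^\dagger(\sigma\cdot\partial v)
  -\partial_\mu u^\dagger\partial_\mu v
 =\partial_\mu\big(i\varepsilon_{\mu\nu\tau}u^\dagger\sigma_\tau\partial_\nu v\big)
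\end{equation}
on spinors in ${\bf R}^3$ with Bloch momentum $k$. With all integrals taken over
one cell $T^3$, we have for smooth $u$ and $v$
\begin{equation}
 \int_{T^3}B(u,v)=0,\qquad
 \int_\Omega B(u,v)=-\int_\Sigma d^2\xi\,u^\dagger\cD v . \label{reilly}
\end{equation}
The second equation is the flat case of the spinorial Reilly formula
\cite{HMZ}.\footnote{The eigenvalue bound of Ref.~\cite{HMZ} is empty for $H=0$.
Its equality statement cannot be used there either, since $(\sigma\cdot n)\chi$ is a
zero mode along with $\chi$.} We shall use both sides of the surface at once.

Let $\varphi$ be a zero mode, which is smooth by ellipticity. We may take it to have
definite chirality $\pm$. If $k=0$, we subtract $2P_\pm\av{\varphi}$ from it, so
that $\av{\varphi}=\av{(\sigma\cdot n)\varphi}=0$. Extend $\varphi$ to a smooth
spinor $\Phi$ on ${\bf R}^3$ with momentum $k$, and solve
\begin{equation}
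 \sigma\cdot\partial u=-1_\Omega\,\sigma\cdot\partial\Phi \label{solve}
\end{equation}
by Fourier series, where $1_\Omega$ is the characteristic function of $\Omega$.
The solution belongs to the Sobolev space $H^1$. For $k\ne0$ there is no
solvability condition. For $k=0$ the condition is
$\int_\Omega\sigma\cdot\partial\Phi=\int_\Sigma(\sigma\cdot n)\varphi=0$, which
we have arranged.

Since $\cD\varphi=0$, (\ref{reilly}) gives $\int_\Omega B(v,\Phi)=0$ for all
smooth $v$, and by density for all $v\in H^1$. Likewise $\int_{T^3}B(u,u)=0$.
Consequently
\begin{align}
 0&=\int_\Omega B(u+\Phi,u+\Phi)+\int_{T^3\setminus\Omega}B(u,u)\nonumber\\
  &=-\int_\Omega|\partial(u+\Phi)|^2-\int_{T^3\setminus\Omega}|\partial u|^2,
\end{align}
where the second line uses (\ref{solve}). Thus $u+\Phi$ is constant on one side of
the surface and $u$ is constant on the other. An $H^1$ function has the same
boundary value from both sides, so $\varphi$ is constant. A constant with
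$k\neq0$, or with zero average, vanishes. We conclude

\result{III}{On any connected embedded triply periodic minimal surface, and in
particular on the tubular spacetime, $W$ is invertible at every nonzero momentum
in the Brillouin zone. At $k=0$, the kernels of $W$ and $W^\dagger$ are exactly
the two-dimensional spaces $E_+$ and $E_-$, where
$E_\pm=\{P_\pm\chi:\chi\in{\bf C}^2\}$.}

We next show that these modes make up a Dirac fermion, allowing for a mass and
a gauge field. Let $\hat\Sigma_a$ be surfaces with a common period lattice,
depending smoothly on $a\ge0$, with $\hat\Sigma_0$ minimal. The spacetime is
$\Sigma=a\hat\Sigma_a$. We treat two cases. In the {\it massless case},
$\hat\Sigma_a=\hat\Sigma_0$. In the {\it massive case}, the average mean curvature
of $\hat\Sigma_a$ has a nonzero derivative at $a=0$, so that $\av{H}$ on $\Sigma$
has a finite nonzero limit. In both cases $\sup|H|\le C|\av{H}|$ for small $a$.

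Work first on $\hat\Sigma_a$. The operator
\begin{equation}
 W(k)=e^{-ik\cdot X}We^{ik\cdot X}=W+iP_-\sigma_\mu\Pi_{\mu\nu}k_\nu
\end{equation}
acts on periodic spinors. Decompose it into blocks $W_{ij}$, where the index $0$
refers to $E_\pm$ and the index $1$ to their orthogonal complements. Equations
(\ref{act}) and (\ref{avP}) give
\begin{equation}
 W_{00}=M(k)\equiv i\sigma_\mu G_{\mu\nu}k_\nu+\av{H},\qquad
 \|W_{01}\|,\ \|W_{10}\|\le\delta\equiv|k|+\sup|H| .
\end{equation}
Since $M^\dagger M=|Gk|^2+\av{H}^2$, we have $\|M^{-1}\|\le C/\delta$.
By (III) and ellipticity, $W_{11}:H^1\to L^2$ is invertible at $(a,k)=(0,0)$. Its
inverse is uniformly bounded nearby, by continuity. The Schur complement
$M'=M-W_{01}W_{11}^{-1}W_{10}$ then equals $M+O(\delta^2)$, so that
$M'^{-1}=M^{-1}+O(1)$ for small $\delta>0$. In
\begin{equation}
 W(k)^{-1}=\begin{pmatrix}
 M'^{-1}&-M'^{-1}W_{01}W_{11}^{-1}\\
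 -W_{11}^{-1}W_{10}M'^{-1}&\ W_{11}^{-1}+W_{11}^{-1}W_{10}M'^{-1}W_{01}W_{11}^{-1}
 \end{pmatrix}
\end{equation}
the other three entries are $O(1)$. Away from $k=0$, both $W(k)^{-1}$ and
$M(k)^{-1}$ are uniformly bounded for small $a$, by (III) and compactness.
Hence $W(k)^{-1}-M(k)^{-1}\oplus0$ is uniformly bounded over the Brillouin zone.

Now return to $\Sigma$, which multiplies the inverse operators by $a$. For
$f\in L^2({\bf R}^3)$, let $f_B$ be the part of $f$ with momenta in the Brillouin
zone, and set
\begin{equation}
 J_\pm f=\sqrt{2/\rho}\;P_\pm f_B|_\Sigma .
\end{equation}
For a periodic matrix function $\eta$, Poisson summation gives
\begin{equation}
 \int_\Sigma d^2\xi\,f_B^\dagger\,\eta\,f'_B
 =\rho\int d^3x\,f_B^\dagger\av{\eta}f'_B . \label{poisson}
\end{equation}
Thus $J_\pm$ are partial isometries, which at each $k$ identify ${\bf C}^2$ with
$E_\pm$. The bound just obtained reads
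\begin{equation}
 W^{-1}=J_+M^{-1}J_-^\dagger+O(a),\qquad
 M=\sigma_\mu G_{\mu\nu}\partial_\nu+\av{H}, \label{free}
\end{equation}
where $O(a)$ refers to the operator norm on $L^2$. In the massless case both
propagators are unbounded, and (\ref{free}) bounds their difference.

In the massive case, add a fixed hermitian $N\times N$ background $A_\mu(x)$,
bounded together with its first derivatives:
\begin{equation}
\begin{aligned}
 W_A&=W+Q,& Q&=iP_-\sigma_\mu\Pi_{\mu\nu}A_\nu,\\
 M_A&=M+\tilde Q,&\qquad \tilde Q&=i\sigma_\mu G_{\mu\nu}A_\nu .
\end{aligned}
\end{equation}
Since $M_A-\av{H}$ is anti-self-adjoint, $\|M_A^{-1}\|\le1/|\av{H}|$. The
uniformly bounded operator $Y=QJ_+M^{-1}$ satisfies
\begin{equation}
 J_-^\dagger Y=\tilde QM^{-1}+O(a). \label{vertex}
\end{equation}
To see this, choose $r$ so that the ball of radius $2r/a$ lies inside the
Brillouin zone. Smooth $A$ by convolution on the scale $a$ so that it has only momenta
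below $r/a$. This changes $A$ uniformly by $O(a)$. Restricting $M^{-1}$ to momenta
below $r/a$ changes it by $O(a)$ as well. After these replacements,
(\ref{vertex}) holds with no error, by (\ref{poisson}) and (\ref{avP}).

The operator $1+\tilde QM^{-1}$ has the bounded inverse
$MM_A^{-1}=1-\tilde QM_A^{-1}$. By (\ref{vertex}),
$(1+J_-^\dagger Y)^{-1}=MM_A^{-1}+O(a)$ for small $a$. Then
$(1+YJ_-^\dagger)^{-1}=1-Y(1+J_-^\dagger Y)^{-1}J_-^\dagger$ is uniformly bounded
too. Since $1+QW^{-1}=1+YJ_-^\dagger+O(a)$ by (\ref{free}), we find
\begin{align}
 W_A^{-1}=W^{-1}(1+QW^{-1})^{-1}
 &=J_+M^{-1}J_-^\dagger(1+YJ_-^\dagger)^{-1}+O(a)\nonumber\\
 &=J_+M^{-1}(1+J_-^\dagger Y)^{-1}J_-^\dagger+O(a).
\end{align}
This establishes

\result{IV}{For small $a$, the full propagator of the two-dimensional Weyl
fermion obeys
\begin{equation}
 \Big\|W_A^{-1}-J_+\big(\sigma_\mu G_{\mu\nu}D_\nu+\av{H}\big)^{-1}
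 J_-^\dagger\Big\|\le Ca .
\end{equation}
This holds in the massless case for $A=0$, and in the massive case for every
background described above. With cubic symmetry, the large-scale action is that
of one two-component Dirac fermion,
\begin{equation}
 \frac23\int d^3x\,\bar\Psi(\sigma_\mu D_\mu+m_F)\Psi,\qquad m_F=\frac32\av{H}.
\end{equation}}

For instance, thicken the tubes by moving the P surface a distance $sa^2$ along
$n$. The integral of $H$ over a cell becomes $sa^2$ times the total Gauss
curvature, which is $-8\pi$. The area is $3\kappa a^2(1+O(a^2))$, so that
$m_F\to-4\pi s/\kappa$.

The original tubular spacetime has a symmetry that accounts for its
masslessness. Take the origin at a vertex. The inversion $X\to-X$ preserves the
surface and exchanges its two sides, whence $n(-X)=n(X)$. The transformation
\begin{equation}
 \psi(X)\to\psi(-X),\qquad\bar\psi(X)\to-\bar\psi(-X),\qquad
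 A_\mu(x)\to-A_\mu(-x)
\end{equation}
therefore preserves the two-dimensional chirality and the gauged action
(\ref{weyl}). On $\Psi$ it is ordinary three-dimensional parity, under which
$m_F$ is odd.

Here tubular field theory differs from lattice field theory. For a local
two-component lattice fermion, the same symmetry makes the kernel odd in $k$. The
kernel must then vanish at all eight momenta with $k\equiv-k$. Wilson fermions avoid
the doublers by breaking parity, and Ginsparg-Wilson fermions by deforming the
parity transformation \cite{Par}. The tubular theory, which has infinitely many
modes per cell, needs neither device.

\bigskip

Our last example is `four-dimensional' tubular spacetime, by which we mean any
${\bf Z}^4$ cover $\Sigma$ of a closed surface $\Sigma_0$. Let $W$ be any elliptic
differential operator on $\Sigma$ that commutes with ${\bf Z}^4$. It may describe
any number of fields of either chirality, with periodic masses and backgrounds.
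Suppose that $W(k)$ is invertible except at finitely many points $k_j$ of the
Brillouin torus $T^4$. Near $k_j$, the Schur complement on the kernel and cokernel of
$W(k_j)$ is a finite square matrix. It is invertible on a small sphere $S^3$ about
$k_j$ and has a winding number $\nu_j$ there. This is the net chirality at $k_j$,
equal to $\pm1$ for a Weyl fermion of either handedness.

The index bundle of the family $W(k)$ is trivialized away from the $k_j$, and
these matrices are its transition functions across the spheres. Hence
$\sum_j\nu_j=\pm\int_{T^4}{\rm ch}_2({\rm ind}\,W)$. On the other hand, the family
is a fixed operator on $\Sigma_0$ twisted by a line bundle on
$\Sigma_0\times T^4$. That bundle has first Chern form $dk_\mu\wedge dX^\mu/2\pi$,
where $X:\Sigma\to{\bf R}^4$ is any smooth map commuting with translations.
The families index theorem, applied to such twists as by Lusztig \cite{AS},
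states up to orientation conventions that
\begin{equation}
 {\rm ch}({\rm ind}\,W)=\int_{T^*\Sigma_0}{\rm ch}({\rm symb}\,W)\,
 {\rm Td}(T\Sigma_0\otimes{\bf C})\,e^{dk_\mu\wedge dX^\mu/2\pi}.
\end{equation}
The first two factors do not depend on $k$. A term with four $dk$'s thus contains
a product of four one-forms on the surface $\Sigma_0$, which vanishes. We arrive
at a counterpart of the Nielsen-Ninomiya theorem \cite{NN}:

\result{V}{For any periodic elliptic fermion operator on a ${\bf Z}^4$ cover of a
closed surface, with finitely many gapless momenta, $\sum_j\nu_j=0$.}

\bigskip

These examples show that a two-dimensional spacetime can supply the kinetic terms
of three-dimensional scalar, gauge, and Dirac fields. Our results have definite
limits. The matter actions are quadratic. In (II) the scalar is integrated out
exactly, whereas the microscopic gauge modes are eliminated by minimization.
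Statement (IV) concerns propagators in a background field, and making that field
dynamical requires cancellation of the two-dimensional anomaly. By (V), a chiral
theory in four dimensions needs an ingredient beyond free periodic fermions, such as
interactions or defects. Gravity also remains to be included. Since the fermion
mass is the average mean curvature, a dynamical surface would turn that mass
into a dynamical field.

\end{document}
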